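\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CRC}{C_{\mathrm{RC}}}

\title{\textbf{Threshold rates for random codes by exchanging codewords}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be the property that a code contains a ``bad'' set of $b$ words, such as $b$ words in a common small Hamming ball. Guruswami, Mosheiff, Resch, Silas and Wootters proved that when $\cP$ is symmetric, a random code acquires $\cP$ at exactly the rate where the union bound stops ruling it out. Their proof is a second-moment calculation, in which entropy inequalities control every way that two bad sets can overlap.

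\smallskip
We give a short proof of the full theorem that counts no overlaps. Above the union-bound rate, a bad set planted in a random code is unlikely to be the only one, so some planted word is dispensable. By symmetry, each planted word is dispensable with constant probability, and we can exchange them for random words one at a time.
\end{abstract}

\section{Introduction}

A \emph{random code} of rate $R$ over an alphabet $\Sigma$ of size $q$ contains each word of $\Sigma^n$ independently with probability $q^{-n(1-R)}$. Many desirable features of a code, including distance, list-decodability and list-recoverability, amount to avoiding a family of small bad sets. The union bound shows that a random code avoids these sets up to a certain rate. Does it fail to avoid them immediately afterwards?

In general it need not. However, Guruswami, Mosheiff, Resch, Silas and Wootters~\cite{GMRSW} identified a class of \emph{symmetric} properties for which the union bound gives the true \emph{threshold rate}. This characterization is their main theorem, and it underlies their results on list-recovery, perfect hashing and list-of-two decoding of random codes.

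\subsection{Contributions}

\paragraph{A simpler proof of the characterization.}
We reprove \cite[Theorem~3.6]{GMRSW} under its original hypotheses. The only quantity that we estimate is a number of bad sets, which the union bound needs anyway. There is no variance calculation, no count of the bad sets through given words, and no marginal or conditional entropy. Beyond elementary probability, we use only Stirling's formula and the fact that entropy is continuous and strictly concave.

\paragraph{A smaller failure probability.}
At rate $\eps$ above the threshold, our argument shows that a random code avoids all bad sets with probability at most $\exp(-q^{\eps n-o(n)})$. The bound proved in \cite{GMRSW} is $q^{-\eps n+o(n)}$. One could also improve that bound using Janson's inequality; here the improvement takes no extra step.

\subsection{Technical Overview}

Write a bad set of $b$ words as the columns of an $n\times b$ matrix. Its \emph{type} is the distribution of a uniformly random row. Roughly, a property is symmetric if badness depends only on the type, and the bad types fill out a convex set $T$ as $n\to\infty$. Let $H$ denote base-$q$ entropy.

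\begin{theorem}[\cite{GMRSW}; informal version of Theorem~\ref{thm:main}]
The threshold rate of a symmetric property is $R^*=1-\frac1b\max_{\tau\in T}H(\tau)$.
\end{theorem}

The union bound handles rates below $R^*$, so the task is to find a bad set above $R^*$.

\paragraph{A planted set is not alone.}
Let $W$ be a random code in which the expected number of bad sets is $2$. The events ``$A$ is the only bad set in $W$'' are disjoint, so their probabilities sum to at most $1$. The probabilities of the events ``$A\subseteq W$'' sum to $2$. Hence, for some bad $A$, the code $A\cup W$ contains a second bad set at least half of the time. That second set omits a word of $A$.

\paragraph{Exchanging words.}
So far we have no control over which word is omitted. If all bad sets shared a common word, for instance, that word could never be omitted. But if the symmetries of the family can take any word of any bad set to any word of any other, then \emph{we get to choose}: each word can be omitted with probability at least $1/(2b)$. We now reveal the code in independent batches, always holding a bad set, and use each batch to try to get rid of a word that is not yet in the code. After at most $b$ successes, the bad set lies in the code. Raising the rate by $\eps$ pays for about $q^{\eps n}$ attempts.

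\paragraph{Finding the symmetry.}
As observed in \cite{GMRSW}, convexity yields a maximum-entropy type that is invariant under column permutations. Bad matrices may only approximate this type. We freeze $o(n)$ rows of one such matrix so that the other rows have an exactly invariant type, and then permute those other rows.

\subsection{Related Work}

\paragraph{Proofs that count overlaps.}
The theorem, its definitions, the union bound and the use of an invariant maximum-entropy type all come from \cite{GMRSW}, which builds on the treatment of random linear codes in \cite{MRRSW}. The proof in \cite{GMRSW} is the only earlier proof that we know. It counts pairs of bad matrices sharing $r$ columns through their joint types, proves a continuity estimate for conditional entropy, optimizes over $r$, and applies Chebyshev's inequality. That proof can be shortened by using qualitative continuity and Han's inequality~\cite{Han}, which gives $H(u_1,\dots,u_r)\ge\frac rbH(u_1,\dots,u_b)$ for exchangeable variables. Even then it consists of an overlap count, an entropy inequality and a variance bound, and our argument uses none of the three. Related covering results also proceed by controlling overlaps, using the inequalities of Chebyshev~\cite{NEL}, Talagrand~\cite{LYV} or Janson~\cite{LSW}.

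\paragraph{Planting and spread families.}
Shrinking the uncovered part of a set over independent rounds is the strategy behind the spread lemma \cite{ALWZ,FKNP} and the proof of the Kahn--Kalai conjecture~\cite{PP}. Our first step is an elementary case of the planting trick~\cite{AC}, which Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} used to reprove the spread lemma; their argument is the closest to ours in method. The spread lemma assumes a bound on the fraction of members containing each given subset, and checking this for bad sets is again the overlap count. The step that we believe is new is to replace that assumption by transitivity, which turns the mere existence of a second bad set into progress.

\subsection{Organization}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:main} gives the proof.

\section{Preliminaries}\label{sec:prelim}

The integers $q=|\Sigma|\ge2$ and $b\ge1$ are fixed, and asymptotic notation refers to $n\to\infty$. For distributions $\tau,\sigma$ on $\Sigma^b$, put $H(\tau)=-\sum_u\tau(u)\log_q\tau(u)$ and $d_\infty(\tau,\sigma)=\max_u|\tau(u)-\sigma(u)|$. A permutation $\pi$ of $[b]$ acts on vectors $u\in\Sigma^b$ by permuting coordinates, and hence acts on distributions.

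\subsection{Basic notions}

\begin{definition}[Random sets and codes]
A \emph{random subset of density $p$} of a finite set contains each element independently with probability $p$. For $R\in[0,1]$, the \emph{random code} $\CRC^n(R)$ is a random subset of $\Sigma^n$ of density $q^{-n(1-R)}$.
\end{definition}

\begin{definition}[Types]
The \emph{type} $\tau_B$ of $B\in\Sigma^{n\times b}$ is the empirical distribution of its rows. We write $M^n_\tau$ for the set of $n\times b$ matrices of type $\tau$. A distribution $\tau$ on $\Sigma^b$ is a \emph{histogram type} if $\tau(\pi(u))=\tau(u)$ for all $u$ and $\pi$.
\end{definition}

\begin{fact}[Counting by types]\label{fact:types}
The $n\times b$ matrices have at most $(n+1)^{q^b}$ types, and $|M^n_\tau|=q^{nH(\tau)+O(\log n)}$ uniformly over these types.
\end{fact}
\begin{proof}
Each of the $q^b$ numbers $n\tau(u)$ lies in $\{0,\dots,n\}$. For the second claim, substitute $\ln j!=j\ln j-j+O(\log n)$, valid for $0\le j\le n$, into $|M^n_\tau|=n!/\prod_u(n\tau(u))!$.
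\end{proof}

\subsection{Symmetric properties}

Let $\cP$ be a \emph{monotone-increasing} property of codes, that is, one preserved by adding codewords. Call a subset of $\Sigma^n$ \emph{bad} if it is an inclusion-minimal code satisfying $\cP$. Thus a code satisfies $\cP$ exactly when it contains a bad set. Let $\cB_n$ consist of the matrices whose columns list a bad subset of $\Sigma^n$, without repetition and in any order.

\begin{definition}[Symmetric property \cite{GMRSW}]\label{def:symmetric}
Suppose that all bad sets have size $b$ and that each $\cB_n$ is closed under row permutations. Put $T_n=\{\tau_B:B\in\cB_n\}$. A \emph{convex approximation} for $\cP$ is a nonempty, closed, convex set $T$ of distributions on $\Sigma^b$, preserved by all permutations of $[b]$, such that
\[
T_n\subseteq T\ \text{ for all $n$}\qquad\text{and}\qquad
\lim_{n\to\infty}\ \max_{\tau\in T}\ \min_{\sigma\in T_n}d_\infty(\tau,\sigma)=0 .
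\]
If such a $T$ exists, then $\cP$ is \emph{symmetric with locality $b$}.
\end{definition}

\section{Characterization theorem}\label{sec:main}

We first carry out the exchange argument for an abstract family of sets.

\begin{definition}[Flag-transitive family]
Let $\cF$ be a family of subsets of a finite set $V$. A \emph{flag} is a pair $(v,A)$ with $v\in A\in\cF$. The family is \emph{flag-transitive} if any flag can be mapped to any other by a permutation of $V$ that preserves $\cF$.
\end{definition}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\cF$ be a nonempty flag-transitive family of $b$-element subsets of $V$, let $p=(2/|\cF|)^{1/b}$, and let $k$ be a positive integer with $kp\le 1$. If $C$ is a random subset of $V$ of density at least $kp$, then
\[
\Pr[C\text{ contains no member of }\cF]\le b\,e^{-k/(2b^2)}.
\]
\end{lemma}

\begin{proof}
Let $W$ be a random subset of $V$ of density $p$. The events ``$A$ is the only member of $\cF$ inside $W$'' are disjoint, so one of them has probability at most $1/|\cF|=p^b/2$. Fix this $A$. The event $A\subseteq W$ has probability $p^b$, and conditioning on it amounts to replacing $W$ by $A\cup W$. So with probability at least $1/2$, the set $A\cup W$ contains a member other than $A$. Such a member omits one of the $b$ elements of $A$. Hence, for some $v\in A$,
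\begin{equation}\label{eq:exchange}
\Pr\big[(A\setminus\{v\})\cup W\text{ contains a member of }\cF\big]\ge\frac1{2b}.
\end{equation}
Permutations of $V$ preserve the law of $W$, so by flag-transitivity \eqref{eq:exchange} holds for \emph{every} flag $(v,A)$.

For $U\subseteq V$, let $d(U)=\min_{A\in\cF}|A\setminus U|$. This is at most $b$, and it cannot increase as $U$ grows. If $d(U)>0$, apply \eqref{eq:exchange} to a minimizing $A$ and an element $v\in A\setminus U$. A member contained in $(A\setminus\{v\})\cup W$ has at most $d(U)-1$ elements outside $U\cup W$, so $\EE[d(U\cup W)]\le d(U)-\frac1{2b}$. Thus for every $U$, including those with $d(U)=0$,
\[
\EE[d(U\cup W)]\le\Big(1-\frac1{2b^2}\Big)\,d(U).
\]
Iterating, the union of $k$ independent copies of $W$ has expected $d$-value at most $b\,e^{-k/(2b^2)}$. This union is a random subset of density $1-(1-p)^k\le kp$, so it can be coupled to lie inside $C$. Therefore $\Pr[d(C)\ge1]\le\EE[d(C)]\le b\,e^{-k/(2b^2)}$.
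\end{proof}

We now deduce the theorem of \cite{GMRSW}, with bounds on both error probabilities.

\begin{theorem}\label{thm:main}
Let $\cP$ be symmetric with locality $b$ and convex approximation $T$. Put $h=\max_{\tau\in T}H(\tau)$ and $R^*=1-h/b$. Let $\eps>0$ and $R\in[0,1]$.
\begin{enumerate}
\item If $R\le R^*-\eps$, then $\Pr[\CRC^n(R)\text{ satisfies }\cP]\le q^{-\eps bn+o(n)}$, which tends to $0$.
\item If $R\ge R^*+\eps$, then $\Pr[\CRC^n(R)\text{ satisfies }\cP]\ge1-\exp(-q^{\eps n-o(n)})$, which tends to $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $T_n\subseteq T$, Fact~\ref{fact:types} shows that there are at most $q^{hn+o(n)}$ bad sets. If $R\le R^*-\eps$, each lies in the code with probability $q^{-nb(1-R)}\le q^{-hn-\eps bn}$. The union bound gives Part~1.

For Part~2, we find a flag-transitive family of $q^{hn+o(n)}$ bad sets. Entropy is strictly concave, so it has a unique maximizer $\tau$ on the compact convex set $T$. Permutations of $[b]$ preserve both $T$ and $H$, so $\tau$ is a histogram type. By Definition~\ref{def:symmetric}, for large $n$ we may choose $B\in\cB_n$ with $d_\infty(\tau_B,\tau)=o(1)$.

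\medskip\noindent\emph{The family.}
Freeze at most $b^2$ rows of $B$ so that every two columns differ in a frozen row, and call the other rows free. Each $u\in\Sigma^b$ occurs $a(u)=\tau(u)n+o(n)$ times as a free row. Freeze further rows until exactly $\min_\pi a(\pi(u))$ copies of each $u$ remain free. This count is invariant under permuting $u$, and it is still $\tau(u)n+o(n)$ because $\tau$ is a histogram type. So there are now $m=n-o(n)$ free rows, and their type $\sigma$ is a histogram type tending to $\tau$.

Write words with their free coordinates first. Let $t_1,\dots,t_b$ be the frozen parts of the columns of $B$; these are distinct, and we call them \emph{tags}. Define
\[
V=\Sigma^m\times\{t_1,\dots,t_b\}\subseteq\Sigma^n,
\qquad
\cF=\Big\{\{(x_1,t_1),\dots,(x_b,t_b)\}\ :\ (x_1|\cdots|x_b)\in M^m_\sigma\Big\}.
\]
Each member of $\cF$ is the set of columns of a row permutation of $B$, so it is bad. The tags are distinct, so $|\cF|=|M^m_\sigma|$, and this is $q^{hn+o(n)}$ by Fact~\ref{fact:types} and the continuity of $H$.

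\medskip\noindent\emph{Its symmetries.}
Permuting the tags preserves $\cF$: it amounts to permuting the columns of $(x_1|\cdots|x_b)$, and $\sigma$ is a histogram type. Permuting the $m$ free coordinates also preserves $\cF$, and it can take any member to any other without changing tags. Given flags $(v,A)$ and $(v',A')$, first permute the tags so that $v$ receives the tag of $v'$, and then permute the free coordinates to take the image of $A$ to $A'$. This sends $v$ to $v'$, the only word of $A'$ with that tag. Hence $\cF$ is flag-transitive.

\medskip
Finally, let $R\ge R^*+\eps$ and apply Lemma~\ref{lem:exchange} to $C=\CRC^n(R)\cap V$, with
\[
p=(2/|\cF|)^{1/b}=q^{-n(1-R^*)+o(n)}
\qquad\text{and}\qquad
k=\big\lfloor q^{-n(1-R)}/p\big\rfloor\ge q^{\eps n-o(n)} .
\]
The code contains no bad set with probability at most $b\,e^{-k/(2b^2)}\le\exp(-q^{\eps n-o(n)})$.
\end{proof}

\end{document}
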